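\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Schoen's conjecture for tori]{A short proof of Schoen's conjecture for $L^\infty$-metrics on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wang and Xie proved that an $L^\infty$-metric on $\tor^n$ with nonnegative scalar curvature outside a singular submanifold of codimension at least three is flat, and that its singularities are removable. We give a short proof, which applies to every closed singular set of Hausdorff dimension less than $n-3+\frac1{n-1}$. It rests on one weighted Bochner inequality, applied first to spinors and then to one-forms.
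\end{abstract}
\maketitle

\section{Introduction}

The torus is the basic example of a manifold whose topology constrains its scalar curvature. By the work of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, a smooth metric on $\tor^n$ with nonnegative scalar curvature is flat. One may ask whether this survives when the metric is merely bounded near a small set, on which no curvature condition is imposed.

We call a measurable Riemannian metric $g$ on a closed manifold an \emph{$L^\infty$-metric} if $\Lambda^{-1}g_0\le g\le\Lambda g_0$ almost everywhere, for a smooth metric $g_0$ and a constant $\Lambda\geq1$. The following conjecture is recorded in \cite[Conjecture 1.5]{LiM}.

\begin{conjecture}[Schoen]\label{conj}
On a closed manifold $M$ of nonpositive Yamabe invariant, let $g$ be an $L^\infty$-metric which is smooth, with $R(g)\ge0$, outside a closed embedded submanifold $\Sing$ of codimension at least three. Then, possibly after changing the smooth structure along $\Sing$, the metric $g$ extends to a smooth Ricci-flat metric on $M$.
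\end{conjecture}

Wang--Wang--Xie \cite[Theorem 1.2]{WWX} proved the conjecture for $M=\tor^n$, allowing $\Sing$ to be a simplicial complex. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge3$, and let $g$ be an $L^\infty$-metric on $\tor^n$ which is smooth outside a closed set $\Sing$ of Hausdorff dimension
\[
\dim_{\mathcal H}\Sing<n-3+\frac1{n-1}.
\]
If $R(g)\ge0$ on $\tor^n\setminus\Sing$, then there are a flat metric $\bar g$ on $\tor^n$ and a bi-Lipschitz homeomorphism $U\colon\tor^n\to\tor^n$ which restricts to a smooth Riemannian isometry
\[
(\tor^n\setminus\Sing,g)\longrightarrow(\tor^n\setminus U(\Sing),\bar g).
\]
In particular, Conjecture \ref{conj} holds for tori.
\end{theorem}

The hypothesis covers submanifolds and Lipschitz embedded simplicial complexes of codimension at least three. The required smooth structure is the one pulled back by $U$. For $n\le2$ the set $\Sing$ in Conjecture \ref{conj} is empty, and the statement is classical.

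Conjecture \ref{conj} holds in dimension three, by Li--Mantoulidis \cite{LiM}, and fails for certain simply connected manifolds, by Cecchini--Frenck--Zeidler \cite{CFZ}. Partial results for tori were obtained by Kazaras \cite{Kaz}, Wang--Xie \cite{WX} and Dai--Wang--Wang--Wei \cite{DWWW}. For the related problem of removing singularities of Einstein metrics, see Antonelli--Sz\'ekelyhidi \cite{AS}.

We know of two earlier approaches to the full torus case. The proof in \cite{WWX} deforms $g$ to positive scalar curvature, and then makes the regular part complete by a conformal blow-up built from two-sided Green's function estimates. It next deforms maps to the sphere near $\Sing$ and applies a weighted Llarull theorem, proved by relative index theory and spectral flow. A separate argument, using the Cheng--Yau estimate, leads from Ricci-flatness to flatness. Independently, Bi--Zhu \cite[Theorem D]{BZ} combined conformal blow-up with dimension descent along singular $\mu$-bubbles. Their result applies to a much wider class of spaces, and gives flatness when $\Sing$ has Assouad codimension greater than $3-\frac1{n-1}$. They ask whether Hausdorff dimension suffices. Theorem \ref{main} shows that it does for $L^\infty$-metrics on tori. It also dispenses with the condition on fundamental groups that \cite{WWX} imposes on non-simplicial singular sets.

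Our proof uses none of the steps just listed. We cut off near $\Sing$, and pay for the cutoff with a weight $w$ which is a power of a sum of capacitary potentials. The weight satisfies a Bochner inequality on any Dirac bundle with nonnegative curvature term. The main new point is to use a small multiple of this same weight as the potential of a Callias-type operator on $\R^n$. Integration by parts bounds a null spinor of this operator in a way that does not involve curvature. We may therefore smooth the metric arbitrarily near $\Sing$, and the only index needed is that of an explicit Euclidean operator. The null spinors produce a parallel spinor, so $g$ is Ricci-flat. The same Bochner inequality then shows that harmonic one-forms are parallel.

Several ingredients have precedents. Sums of potentials over a covering of $\Sing$ appear in \cite{BHHSZ,WWX}. Our Bochner inequality is a relative of the weighted Lichnerowicz formulas in \cite{BO} and \cite[Section 3]{WWX}, and of the refined Kato inequality \cite{CGH}; the bound $\frac n{n-2}$ on its exponent is the one found in \cite{WWX}. The Euclidean operator is a Witten deformation \cite{Witten}, and operators of Callias type \cite{Callias} are an established tool for scalar curvature \cite{CZ}. For rigidity through almost harmonic spinors in the smooth setting, see \cite{Tony,WZ}. The use of $n$ harmonic functions in the last step is Bochner's classical argument, as in \cite[Section 6]{WWX}. All results that we use without proof are textbook material.

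Section \ref{sec:weight} constructs the weight and proves the Bochner inequality. Section \ref{sec:ricci} establishes Ricci-flatness, and Section \ref{sec:rigidity} completes the proof of Theorem \ref{main}.

\section{A weighted Bochner inequality}\label{sec:weight}

In this section we construct the cutoff function and the weight used in the rest of the paper. Assume the hypotheses of Theorem \ref{main}, with $g_0$ the standard metric on $\tor^n=\R^n/\Z^n$, and put $\Omega=\tor^n\setminus\Sing$. We write $\widetilde\Omega$ and $\widetilde\Sing$ for the lifts to $\R^n$, and identify objects on $\tor^n$ with their periodic lifts. Balls are Euclidean. Norms and integrals refer to $g$ unless stated otherwise.

Fix $\sigma\in(0,\frac1{n-1})$ with $\mathcal H^{n-3+\sigma}(\Sing)=0$. Below, $\eps>0$ is a small parameter, and $C$ denotes constants independent of $\eps$. Cover $\Sing$ by finitely many open balls $B_j=B(x_j,r_j)$, with $x_j\in\Sing$, such that
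\begin{equation}\label{cover}
r_j\le\eps,\qquad \sum_j r_j^{\,n-3+\sigma}\le\eps^2 .
\end{equation}
Set
\[
N=\bigcup_j2B_j,\qquad
\rho=\max_j r_j^{-1}\mathbf 1_{2B_j},\qquad
\eta(x)=\min_j\min\Big\{1,\Big(\frac{d_{g_0}(x,x_j)}{r_j}-1\Big)_+\Big\}.
\]
(If $\Sing$ is empty, $\rho=0$ and $\eta=1$.) The function $\eta$ is Lipschitz, has compact support in $\Omega$, and equals $1$ outside $N$. Moreover,
\begin{equation}\label{cutoff}
|d\eta|\le C\rho\ \text{ a.e.},\qquad \rho\ge\eps^{-1}\text{ on }N,\qquad \rho=0\text{ outside }N.
\end{equation}

Recall that a real Dirac bundle is a Euclidean vector bundle with a metric connection $\nabla$ and a parallel, skew-adjoint Clifford multiplication $c$ satisfying $c(v)^2=-|v|^2$. Its Dirac operator $D=\sum_i c(e_i)\nabla_{e_i}$ satisfies $D^2=\nabla^*\nabla+\mathcal R$ for a bundle endomorphism $\mathcal R$. For spinors, $\mathcal R=R(g)/4$. For $D=d+d^*$, the restriction of $\mathcal R$ to one-forms is $\Ric_g$. See \cite[Section II.8]{LM}.

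\begin{theorem}\label{thm:weight}
There are functions $w=w_\eps\in W^{1,2}(\tor^n)\cap L^\infty(\tor^n)$ with the following properties.
\begin{enumerate}
\item $w\ge\max\{1,\rho^{1+\sigma}\}$.
\item $w\to1$ locally uniformly on $\Omega$ as $\eps\to0$.
\item Let $\chi$ be a compactly supported Lipschitz section of a Dirac bundle over $\Omega$ or $\widetilde\Omega$, such that $\langle\mathcal R\chi,\chi\rangle\ge0$ pointwise. Then, with $C=C(n,\sigma)$,
\begin{equation}\label{key}
\int\frac{|\nabla\chi|^2}{w}+\int\big|\nabla(w^{-1/2}\chi)\big|^2
\le C\int\frac{|D\chi|^2+\eps|\chi|^2}{w}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Capacitary potentials}
The weight will be a power of the following supersolution.

\begin{lemma}\label{lem:G}
There are functions $G=G_\eps\in W^{1,2}(\tor^n)\cap L^\infty(\tor^n)$ such that $G\ge1+\rho^{1-\sigma}$, $G\to1$ locally uniformly on $\Omega$, and
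\begin{equation}\label{super}
\int\langle dG,df\rangle+\eps Gf\ge0\qquad\text{for all }0\le f\in W^{1,2}(\tor^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_j$ be the unique minimizer of $\mathcal E(v)=\int|dv|^2+\eps v^2$ on the closed convex set $\{v\in W^{1,2}(\tor^n):v\ge1\text{ a.e. on }2B_j\}$. Truncation shows that $0\le v_j\le1$. Comparison with a cutoff function supported in $3B_j$ gives $\mathcal E(v_j)\le Cr_j^{n-2}$.

The variations $v_j+tf$, with $t,f\geq0$, show that $v_j$ satisfies \eqref{super}. Variations supported outside $\overline{2B_j}$ show that $\Delta v_j=\eps v_j$ there. Finally, $v_j+t(1-v_j)$ is admissible for every real $t$, and differentiating at $t=0$ gives $\eps\int v_j=\mathcal E(v_j)$.

Define
\[
G=1+\sum_jr_j^{\,\sigma-1}v_j .
\]
Then \eqref{super} holds and $G\geq1+\rho^{1-\sigma}$. By \eqref{cover},
\[
\int(G-1)\le C\eps^{-1}\sum_jr_j^{\,n-3+\sigma}\le C\eps .
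\]
The nonnegative function $G-1$ solves $\Delta(G-1)=\eps(G-1)$ outside the closed $2\eps$-neighborhood of $\Sing$. Since $g$ is smooth on $\Omega$, interior elliptic estimates turn the $L^1$ bound into locally uniform convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weight}}
Put
\[
w=G^a,\qquad a=\frac{1+\sigma}{1-\sigma},\qquad
\kappa=\frac{a-1}{2a}=\frac{\sigma}{1+\sigma}.
\]
The condition $\sigma<\frac1{n-1}$ says exactly that $n\kappa<1$. Properties (1) and (2) follow from Lemma \ref{lem:G}.

For (3), write $\chi=w\xi$. The section $\xi$ is bounded, compactly supported and of class $W^{1,2}$. Define nonnegative numbers $I,J,T,L$ by
\[
I^2=\int w|\nabla\xi|^2,\qquad
J^2=\int\frac{|dw|^2}{w}|\xi|^2,\qquad
T^2=\int\frac{|D\chi|^2}{w},\qquad
L^2=\int\frac{|\chi|^2}{w}.
\]
Since $c(dw)\xi=D\chi-wD\xi$ and $|D\xi|\le\sqrt n\,|\nabla\xi|$, we have
\begin{equation}\label{one}
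J\le T+\sqrt n\,I .
\end{equation}
The Weitzenb\"ock formula, together with $\langle\mathcal R\chi,\xi\rangle\geq0$, gives
\begin{equation}\label{two}
I^2+\frac12\int\langle dw,d|\xi|^2\rangle
=\int\langle\nabla\chi,\nabla\xi\rangle
\le\int\langle D\chi,D\xi\rangle\le\sqrt n\,TI .
\end{equation}
Now take $f=\frac a2G^{a-1}|\xi|^2$ in \eqref{super}; on $\widetilde\Omega$, take the sum of its $\Z^n$-translates. Since $|dw|^2/w=a^2G^{a-2}|dG|^2$, the result is
\begin{equation}\label{three}
\frac12\int\langle dw,d|\xi|^2\rangle+\kappa J^2+\frac a2\,\eps L^2\ge0 .
\end{equation}
Combining \eqref{one}--\eqref{three}, we obtain
\[
I^2\le\kappa\,(T+\sqrt n\,I)^2+\sqrt n\,TI+\frac a2\,\eps L^2 .
\]
As $n\kappa<1$, the terms containing $I$ can be absorbed on the left. Together with \eqref{one}, this gives $I^2+J^2\le C(T^2+\eps L^2)$. Both $w^{-1/2}|\nabla\chi|$ and $|\nabla(w^{-1/2}\chi)|$ are at most $w^{1/2}|\nabla\xi|+w^{-1/2}|dw||\xi|$, so \eqref{key} follows.\qed

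\section{Ricci-flatness of the regular part}\label{sec:ricci}

The goal of this section is the following result, which we prove by constructing a parallel spinor.

\begin{theorem}\label{thm:ricci}
Under the hypotheses of Theorem \ref{main}, $\Ric_g=0$ on $\Omega$.
\end{theorem}

\subsection{A Callias-type operator on Euclidean space}
Let $V=\bigwedge^*\R^n$ with its standard inner product. Let $\lambda_i$ be exterior multiplication by the $i$-th basis vector, let $\iota_i$ be its adjoint, and set
\[
c_i=\lambda_i-\iota_i,\qquad \hat c_i=\lambda_i+\iota_i .
\]
These $2n$ operators anticommute with one another and exchange $V^{\rm even}$ and $V^{\rm odd}$. The $c_i$ are skew-adjoint with square $-1$, and the $\hat c_i$ are self-adjoint with square $1$.

Given a smooth metric $\gamma$ on an open subset of $\R^n$, let $e_1,\dots,e_n$ be the Gram--Schmidt orthonormalization of the coordinate frame. We regard $V$-valued functions as spinors, with $c(e_i)=c_i$ and
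\[
\nabla_X=\partial_X+\frac14\sum_{i,j}\gamma(\nabla^\gamma_Xe_i,e_j)\,c_ic_j,
\qquad D_\gamma=\sum_ic_i\nabla_{e_i}.
\]
This is the spinor bundle associated with the Clifford module $V$, so $\mathcal R=R(\gamma)/4$. The operators $\hat c_j$ are parallel. Finally, put
\[
\varphi=\sqrt{1+|x|^2},\qquad \Theta=\sum_i(\partial_i\varphi)\,\hat c_i,
\qquad\text{so that}\quad\Theta^2=\frac{|x|^2}{1+|x|^2}.
\]

\begin{proposition}\label{prop:callias}
Let $\gamma$ be a smooth periodic metric on $\R^n$ with $\Lambda^{-1}g_0\le\gamma\le\Lambda g_0$, and let $h\in L^\infty(\R^n)$ be bounded below by a positive constant. Then there is a nonzero $\psi\in W^{1,2}(\R^n,V)$ such that
\[
|D_\gamma\psi|\le h|\psi|\ \text{ a.e.},\qquad
\int\frac{|x|^2}{1+|x|^2}\,h|\psi|^2\,dx\le C(n,\Lambda)\int|\psi|^2\,dx .
\]
\end{proposition}

\begin{proof}
In this proof, integrals refer to $\gamma$. Let $P=D_\gamma+h\Theta$. The anticommutator
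\[
D_\gamma\Theta+\Theta D_\gamma=\sum_ic_i\,\partial_{e_i}\Theta
\]
has order zero and norm at most $C(n,\Lambda)/\varphi$. Since $D_\gamma$ and $\Theta$ are symmetric, every $\psi\in W^{1,2}(\R^n,V)$ satisfies
\begin{equation}\label{mass}
\int h|\Theta\psi|^2\le\int\langle P\psi,\Theta\psi\rangle+C(n,\Lambda)\int\frac{|\psi|^2}{\varphi}.
\end{equation}
Thus any element of $\ker P$ has both required properties. It suffices to show that
\[
P^+\colon W^{1,2}(\R^n,V^{\rm even})\longrightarrow L^2(\R^n,V^{\rm odd}),
\]
the restriction of $P$ to even forms, has index one.

Outside a large ball $B$, the function $h\Theta^2-C(n,\Lambda)/\varphi$ has a positive lower bound. Also, $\|\psi\|_{W^{1,2}}\le C'(\|D_\gamma\psi\|_{L^2}+\|\psi\|_{L^2})$ by the Lichnerowicz formula and periodicity. Hence \eqref{mass} gives
\[
\|\psi\|_{W^{1,2}}\le C'\big(\|P\psi\|_{L^2}+\|\psi\|_{L^2(B)}\big),
\]
where $B$ and $C'$ depend on $\gamma$ and $h$. By Rellich's theorem, $P^+$ has finite-dimensional kernel and closed range. The index is locally constant on the set of such operators \cite[Proposition 19.1.3 and Theorem 19.1.5]{Hor}. The pairs $((1-t)\gamma+tg_0,\,(1-t)h+t)$, $0\le t\le1$, satisfy the hypotheses of the proposition and give a norm-continuous path of operators. So we may compute the index for $\gamma=g_0$ and $h=1$.

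In that case $P=\sum_i(\lambda_iA_i+\iota_iA_i^*)$, where $A_i=\partial_i+\partial_i\varphi$. From $[A_i,A_j]=0$ and $[A_i,A_j^*]=2\partial_i\partial_j\varphi$ we get, first for compactly supported smooth $\psi$ and then for $\psi\in W^{1,2}$,
\[
\|P\psi\|_{L^2}^2=\sum_i\|A_i\psi\|_{L^2}^2
+2\int\sum_{i,j}(\partial_i\partial_j\varphi)\,\langle\iota_i\psi,\iota_j\psi\rangle .
\]
The Hessian of $\varphi$ is positive definite. So $P\psi=0$ if and only if $\iota_i\psi=A_i\psi=0$ for all $i$, that is, $\psi$ is a multiple of the $0$-form $e^{-\varphi}$. An element of $L^2$ orthogonal to the range of $P^+$ is an odd weak solution of $P\psi=0$. It lies in $W^{1,2}$, because $D_{g_0}\psi\in L^2$, and therefore vanishes. Thus the index is one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ricci}}
After a translation we may assume that $0\notin\widetilde\Sing$.

\medskip
\noindent\emph{Step 1: A spinor that does not concentrate near $\Sing$.}
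Choose $\beta\in C_c^\infty(\Omega)$ with $0\le\beta\le1$ and $\beta=1$ near $\supp\eta$, and set
\[
\gamma=\beta g+(1-\beta)g_0,\qquad h=\eps^\sigma w .
\]
By \eqref{cutoff} and Theorem \ref{thm:weight}, we have $h\ge\rho$, and $h\to0$ locally uniformly on $\widetilde\Omega$. Let $\psi$ be given by Proposition \ref{prop:callias}. For small $\eps$ we have $h\le1$ on a fixed ball about the origin. Hence there is a constant $K$, independent of $\eps$, with $\int h|\psi|^2\le K\int|\psi|^2$. The set $\{h>2K\}$ then carries at most half of $\int|\psi|^2$, so
\begin{equation}\label{cheb}
0<\int h|\psi|^2\le2K\int_{\{h\le2K\}}|\psi|^2 .
\end{equation}
For $\eps<1/(2K)$, the set $\{h\le2K\}$ is disjoint from the lift of $N$, and $\eta=1$ on it.

\medskip
\noindent\emph{Step 2: An almost parallel spinor.}
Put $\chi=\eta\psi$ and $\zeta=w^{-1/2}\chi$. By Step 1, $|\psi|^2=w|\zeta|^2$ on $\{h\le2K\}$, and $\zeta\neq0$. Since $\gamma=g$ near $\supp\eta$,
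\[
|D_g\chi|\le(h+|d\eta|)|\psi|\le Ch|\psi| .
\]
As $R(g)\ge0$, inequality \eqref{key} applies to $\eta\psi'$ for every $\psi'\in C_c^\infty(\R^n,V)$. Let $\psi'\to\psi$ in $W^{1,2}$, noting that the connection of $g$ has bounded coefficients on the lift of $\supp\eta$. We find that $\zeta\in W^{1,2}(\R^n,V)$ and
\[
\int|\nabla\zeta|^2\le C\eps^\sigma\int h|\psi|^2+C\eps\int|\zeta|^2
\le C\int_{\{h\le2K\}}h|\zeta|^2+C\eps\int|\zeta|^2,
\]
where the second inequality is \eqref{cheb}. Therefore
\begin{equation}\label{almost}
\int|\nabla\zeta|^2\le\int q_\eps|\zeta|^2,\qquad q_\eps=C\big(\eps+\min\{h,2K\}\big).
\end{equation}
The functions $q_\eps$ are periodic and uniformly bounded, and they tend to zero pointwise on $\widetilde\Omega$.

\medskip
\noindent\emph{Step 3: Passage to the limit.}
Split the integrals in \eqref{almost} over the integer translates of $Q=(0,1)^n$. The inequality must hold on some translate on which $\zeta$ does not vanish identically. Translating and rescaling $\zeta$, we obtain $\zeta_\eps\in W^{1,2}(Q,V)$, vanishing near $\widetilde\Sing$, with
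\[
\int_Q|\zeta_\eps|^2=1,\qquad
\int_Q|\nabla\zeta_\eps|^2\le\int_Qq_\eps|\zeta_\eps|^2\le C .
\]
Since $\big|d|\zeta_\eps|\big|\le|\nabla\zeta_\eps|$, the functions $|\zeta_\eps|$ are bounded in $W^{1,2}(Q)$. Along a sequence $\eps\to0$ they converge in $L^2(Q)$ to a function $m$ with $\int_Qm^2=1$. By dominated convergence,
\[
\int_Q|\nabla\zeta_\eps|^2\le2\int_Qq_\eps m^2+C\int_Q\big(|\zeta_\eps|-m\big)^2\longrightarrow0 .
\]
In particular, $m$ is a positive constant.

The spinors $\zeta_\eps$ are bounded in $W^{1,2}_{\rm loc}(Q\cap\widetilde\Omega)$. A subsequence therefore converges in $L^2_{\rm loc}$ to a spinor $\zeta_0$ on $Q\cap\widetilde\Omega$ with $\nabla\zeta_0=0$ and $|\zeta_0|=m$. Being parallel, $\zeta_0$ is smooth. The curvature $R^\nabla$ of the spinor bundle satisfies \cite[Section 3.1]{Fr}
\[
\sum_jc_jR^\nabla(X,e_j)=-\tfrac12\,c(\Ric_g(X)).
\]
Applying this identity to $\zeta_0$ gives $\Ric_g=0$ on $Q\cap\widetilde\Omega$. This set has dense image in $\Omega$, so the theorem follows.\qed

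\section{Removal of the singular set}\label{sec:rigidity}

In this section we apply Theorem \ref{thm:weight} a second time, now to one-forms, and construct the map $U$.

\subsection{Harmonic coordinates}
For $1\le i\le n$, let $x^i$ be the $i$-th coordinate on $\R^n$, and let $p_i\in W^{1,2}(\tor^n)$ minimize $\int_{\tor^n}|dx^i+dp|^2$. A minimizer exists by the Poincar\'e inequality. The function $u_i=x^i+p_i$ is weakly $g$-harmonic on $\R^n$. It is smooth on $\widetilde\Omega$, and it is continuous on $\R^n$ by the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}: weak solutions of uniformly elliptic divergence-form equations with bounded coefficients are locally H\"older continuous.

\begin{proposition}\label{prop:parallel}
The one-forms $du_1,\dots,du_n$ are parallel on $\Omega$.
\end{proposition}

\begin{proof}
Let $\omega=du_i$. Lift each $B_j$ to a ball centered in $[0,1]^n$. Since $u_i$ is locally bounded, Caccioppoli's inequality gives
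\begin{equation}\label{cacc}
\int_{2B_j}|\omega|^2\le Cr_j^{-2}\int_{3B_j}u_i^2\le Cr_j^{\,n-2}.
\end{equation}
By Theorem \ref{thm:ricci}, we may apply \eqref{key} on $\Omega$ with $D=d+d^*$ and $\chi=\eta\omega$. Since $D\omega=0$, we have $|D\chi|=|d\eta||\omega|$. Moreover,
\[
\frac{|d\eta|^2}{w}\le C\rho^{1-\sigma}\le C\sum_jr_j^{\,\sigma-1}\mathbf 1_{2B_j}.
\]
By \eqref{cacc} and \eqref{cover}, it follows that
\[
\int\frac{|\nabla(\eta\omega)|^2}{w}
\le C\sum_jr_j^{\,n-3+\sigma}+C\eps\int_{\tor^n}|\omega|^2\le C\eps .
\]
Near any compact subset of $\Omega$ we have $\eta=1$ and $w\le2$ for small $\eps$. Letting $\eps\to0$ gives $\nabla\omega=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We need one elementary fact.

\begin{lemma}\label{lem:lip}
Let $Z\subset\R^n$ be closed, with $\mathcal H^{n-1}(Z)=0$. Then $\R^n\setminus Z$ is connected, and every smooth map on $\R^n\setminus Z$ with bounded derivative extends to a Lipschitz map on $\R^n$.
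\end{lemma}

\begin{proof}
Let $x\neq y$ lie outside $Z$. The orthogonal projection of $Z$ to $(y-x)^\perp$ has measure zero. Hence there are arbitrarily small vectors $v$ for which the segment $[x+v,y+v]$ misses $Z$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:parallel} and Lemma \ref{lem:lip}, the matrix $\Gamma_{ij}=\langle du_i,du_j\rangle$ is constant on $\widetilde\Omega$. Thus $U=(u_1,\dots,u_n)$ has bounded derivative on $\widetilde\Omega$, and is Lipschitz on $\R^n$. Also,
\begin{equation}\label{equiv}
U(x+z)=U(x)+z\qquad\text{for }z\in\Z^n .
\end{equation}
If $\sum_it_i\,du_i=0$, then $\sum_it_iu_i$ is constant, and \eqref{equiv} forces all $t_i$ to vanish. So $\Gamma$ is positive definite. The constant metric $\bar g=\sum_{i,j}(\Gamma^{-1})_{ij}\,dy^idy^j$ satisfies $U^*\bar g=g$ on $\widetilde\Omega$. In particular, $U$ is a local diffeomorphism on the connected set $\widetilde\Omega$, and its Jacobian has constant sign there.

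Since $U-\mathrm{id}$ is bounded, $U$ is proper and has degree one. The set $Z=U(\widetilde\Sing)$ is therefore closed, and $\mathcal H^{n-1}(Z)=0$ because $U$ is Lipschitz. All preimages of a point outside $Z$ contribute to the degree with the same sign, so there is exactly one. Thus $U$ maps $U^{-1}(\R^n\setminus Z)$ diffeomorphically onto $\R^n\setminus Z$.

The inverse of this diffeomorphism has bounded derivative, since $U^*\bar g=g\geq\Lambda^{-1}g_0$. By Lemma \ref{lem:lip}, it extends to a Lipschitz map $U'\colon\R^n\to\R^n$. We have $U\circ U'=\mathrm{id}$ on $\R^n\setminus Z$ and $U'\circ U=\mathrm{id}$ on $U^{-1}(\R^n\setminus Z)$. Both sets are dense, the second because $U$ is an open map on the dense set $\widetilde\Omega$ and $Z$ has empty interior. Hence $U$ is a bi-Lipschitz homeomorphism of $\R^n$. By \eqref{equiv}, it descends to the required homeomorphism of $\tor^n$.

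The smooth structure pulled back by $U$ agrees with the original one on $\Omega$. In this structure, $U^*\bar g$ is a smooth flat metric extending $g$.
\end{proof}

\begin{remark}
The exponents were chosen for convenience, and the argument gives slightly more. Suppose that $\mathcal H^{n-2-b}(\Sing)=0$ with $0<b<1$, and let $1<a<\frac n{n-2}$. Take a cover with $\sum_jr_j^{n-2-b}\le\eps^2$, and put $w=(1+\sum_jr_j^{-b}v_j)^a$. Then Theorem \ref{thm:weight} holds with $\rho^{ab}$ in place of $\rho^{1+\sigma}$.

Section \ref{sec:ricci} applies with $h=\eps^{ab-1}w$ whenever $ab>1$. Hence $g$ is Ricci-flat on $\Omega$ as soon as $\dim_{\mathcal H}\Sing<n-3+\frac2n$.

If the $u_i$ have H\"older exponent $\alpha>0$, then subtracting $u_i(x_j)$ improves the right side of \eqref{cacc} to $Cr_j^{n-2+2\alpha}$. Section \ref{sec:rigidity} then applies whenever $1<ab<2$ and $ab+b+2\alpha\ge2$. Taking $a$ close to $\frac n{n-2}$ and $b$ close to $\frac{n-2}{n-1}$ shows that Theorem \ref{main} also holds when $\dim_{\mathcal H}\Sing=n-3+\frac1{n-1}$.
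\end{remark}

\end{document}
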